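\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{dangerousbend}{Dangerous Bend}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{keypoint}[theorem]{Key Point}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\ord}{ord}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
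\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\NN}{\mathbf{N}}

\begin{document}
\title{Representability of higher affine Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The affine Grassmannian has several natural analogues in two variables. Maffei, Melani and Vezzosi showed that they are ind-schemes for solvable groups, and left the reductive case open. We settle it. The quotient $G((x))((y))/G[[x,y]]$ is an ind-scheme for every smooth affine group $G$, and so is its analogue in any number of variables. For reductive $G$, each bounded piece is affine over a projective scheme. In contrast, the Grassmannian of the loop group and the Grassmannian of the rank two valuation ring fail to be ind-schemes unless the reductive group is a torus.
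\end{abstract}
\maketitle

The affine Grassmannian of a smooth affine group $G$ over a field $k$ is the quotient of $G(R((t)))$ by $G(R[[t]])$, viewed as a sheaf in the $k$-algebra $R$. Nearly every use of it begins with the fact that it is an ind-scheme. On a surface, the role of $k((t))$ is played by the $2$-local field $k((x))((y))$. This field has several subrings which could replace $k[[t]]$, and so there are several Grassmannians. Maffei, Melani and Vezzosi \cite{MMV} study five:

\begin{enumerate}
\item \textit{(``Big Grassmannian'')} $G(R((x))((y)))\,/\,G(R[[x,y]])$.
\item \textit{(``Jet Grassmannian'')} $G(R((x))[[y]])\,/\,G(R[[x,y]])$.
\item \textit{(``Loops in the Grassmannian'')} $G(R((x))((y)))\,/\,G(R((x))[[y]])$.
\item \textit{(``Grassmannian of the loop group'')} $G(R((x))((y)))\,/\,G(R[[x]]((y)))$.
\item \textit{(``Local field Grassmannian'')} $G(R((x))((y)))\,/\,G(R[[x]]+yR((x))[[y]])$.
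\end{enumerate}

The last was suggested by S.~Raskin as a possible setting for a two-dimensional geometric Satake equivalence. For $k$ algebraically closed and $G$ solvable, all five are ind-affine ind-schemes \cite[Theorem A]{MMV}. The proof finds normal forms for cosets, and its authors point out that it does not extend to the groups of main interest.

\begin{question}[Maffei, Melani, Vezzosi {\cite[Introduction]{MMV}}]
Are these functors ind-schemes for a general reductive group $G$?
\end{question}

The first result on this question was negative. Ivanov \cite[Corollary 4.7]{Iva} proved in positive characteristic that (3) is not an ind-scheme unless $G$ is a torus. He notes that his argument for the underlying statement about loops in $\mathbf{P}^1$ also works in characteristic zero, and that Maffei has another, unpublished, proof. We complete the answer.

\begin{theorem}\label{intro1}
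Let $k$ be algebraically closed. The functors \textup{(1)} and \textup{(2)} are ind-schemes for every smooth affine $G$. If $G$ is connected reductive and not a torus, then none of \textup{(3)}, \textup{(4)}, \textup{(5)} is an ind-scheme, even after sheafification.
\end{theorem}

The main point is the positive statement for (1), and it is not special to two variables.

\begin{theorem}\label{intro2}
Let $G$ be a smooth affine group over a field $k$, and $n\geq 1$. Let $\Gr^n_G$ be the \'etale sheaf associated with
\[
R\longmapsto G\big(R((t_1))\cdots((t_n))\big)\,/\,G\big(R[[t_1,\ldots,t_n]]\big).
\]
\begin{enumerate}
\item $\Gr^n_G$ is a filtered union of quasi-compact separated schemes along closed immersions.
\item Each of these schemes is affine over a quasi-projective $k$-scheme. If $G^\circ$ is reductive, it is affine over a projective $k$-scheme.
\item If $k$ is algebraically closed, the sheafification is unnecessary.
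\end{enumerate}
\end{theorem}

See Theorem \ref{thm:structure} and Corollary \ref{cor:presheaf}. The case $n=1$ is classical, apart from (3), which rests on a theorem of \v{C}esnavi\v{c}ius \cite{Ces}. We use both. For $G=\mathbf{G}_m$ the iterated loop group is described by Gorchinskiy and Osipov \cite{GO}. Hennion, Melani and Vezzosi \cite{HMV} prove representability for a different Grassmannian on a surface, in which bundles are trivialized on the complement of a divisor.

Let us describe the proof for $\GL_r$. Write $H=\GL_r[[t_1,\ldots,t_n]]$, and let $Y$ be a bounded piece of the iterated loop group. There are two ingredients.

\begin{itemize}
\item The action on $Y$ of a sufficiently deep congruence subgroup $H_\fa\subset H$ has a global slice (\S\ref{sec:slices}). We prove this one variable at a time. The induction forces us to allow more general groups and spaces than $\GL_r$.
\item What is left is an action of the finite-dimensional group $H/H_\fa$ on an affine scheme. To trivialize it locally, we truncate the series in $Y$ and restrict them to a thickened monomial curve (\S\ref{sec:curve}). This does not respect multiplication. However, for a well-chosen curve the error is too small to move a lattice, and we get a morphism from $Y/H$ to the ordinary affine Grassmannian.
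\end{itemize}

We combine these in \S\ref{sec:structure} and find that this morphism is affine. The negative results are in \S\ref{sec:negative}. For (4) we adapt Ivanov's argument, while (5) needs a different one.

\section{The quotient problem for iterated loop groups}

Throughout, $k$ is a field, $R$ is a variable commutative $k$-algebra, and functors are functors in $R$. An \emph{ind-scheme} is a filtered union of schemes along closed immersions. As in \cite{MMV}, the index set may be uncountable. Groups act on the right.

\subsection{Iterated Laurent series}

Put
\[
\cK_n(R):=R((t_1))\cdots((t_n)),\qquad \cO_n(R):=R[[t_1,\ldots,t_n]].
\]

\begin{definition}
A set $S\subseteq\ZZ^n$ is \emph{bounded} if, for every $i$ and all integers $m_{i+1},\ldots,m_n$, the coordinate $a_i$ is bounded below on
\[
\{a\in S\mid a_j<m_j\text{ for all }j>i\}.
\]
It is \emph{admissible} if moreover $0\in S$ and $S+\NN^n=S$.
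\end{definition}

By induction on $n$, a formal sum $\sum c_at^a$ lies in $\cK_n(R)$ exactly when its support is bounded; compare \cite{GO}. If $S$ and $S'$ are bounded, then each $a\in\ZZ^n$ has only finitely many decompositions $a=b+c$ with $b\in S$, $c\in S'$, and series multiply by the usual formula. Every bounded set lies in an admissible one, and the union of two admissible sets is admissible.

For $I\subseteq\{1,\ldots,n\}$, let $\cK_{n,I}(R)\subseteq\cK_n(R)$ be the ring of series with no negative powers of $t_i$ for $i\notin I$. Let $\cV_n(R)$ be the ring of series all of whose exponents $a\neq0$ have positive last non-zero coordinate. For $n=2$, these are all the rings in the list (1)--(5).

\subsection{Loop groups}

For an affine scheme $Z$, write
\[
L^nZ(R):=Z(\cK_n(R)),\qquad J^nZ(R):=Z(\cO_n(R)),\qquad L_IZ(R):=Z(\cK_{n,I}(R)).
\]
For $n=1$ we write $LZ$ and $JZ$. Thus $L^nZ=L^{n-1}(LZ)$, where $LZ$ is formed with the variable $t_n$.

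Fix a closed embedding $G\subseteq\GL_r$. For admissible $S$, let $Y_{G,S}\subseteq L^nG$ consist of those $g$ such that all entries of $g$ and $g^{-1}$ are supported in $S$. The equations $gg^{-1}=1$ and the equations of $G$ are polynomial in the coefficients of $g$ and $g^{-1}$. Hence $Y_{G,S}$ is an affine scheme. It is stable under $J^nG$, and $L^nG$ is the filtered union of the $Y_{G,S}$ along closed immersions.

\begin{example}
For $n=1$ and $G=\GL_r$, one covers the Grassmannian by translates of the big cell. Its openness comes down to the openness of the locus where a determinant is a unit in $R$. If we repeat this over $R((x))$, the determinant lies in $R((x))$, and being a unit there is not an open condition on $\Spec R$. For instance, $u+x$ is a unit at every field-valued point of $\Spec k[u]$, but it is not a unit in $k[u]_{(u)}((x))$.
\end{example}

\subsection{Slices}

Let an affine group scheme $H$ act on an affine scheme $Y$. A \emph{slice} is a closed subscheme $Y_0\subseteq Y$ such that the action map $Y_0\times H\to Y$ is an isomorphism. A slice represents the presheaf quotient $R\mapsto Y(R)/H(R)$.

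\begin{lemma}\label{lem:slices}
\begin{enumerate}
\item A slice exists if and only if there is an equivariant morphism $Y\to H$.
\item Let $H\to H'$ be a homomorphism of affine group schemes, surjective on $R$-points for all $R$, with kernel $N$. If $N$ has a slice $Y_1$ in $Y$, and $H'$ has a slice $Y_0$ in $Y/N\cong Y_1$, then $Y_0$ is a slice for $H$ in $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The preimage of $1$ under an equivariant morphism is a slice, and a slice gives the projection $Y\cong Y_0\times H\to H$. (2) The group $H(R)$ acts freely on $Y(R)$, and each orbit meets $Y_0(R)$ exactly once.
\end{proof}

\section{Slices for congruence subgroups}\label{sec:slices}

In this section $E$ is a finite-dimensional associative unital $k$-algebra, and $\Gamma$ is its unit group, $\Gamma(R)=(E\otimes R)^\times$.

\begin{definition}
Let $\Gamma$ act on an affine $k$-scheme $Z$, not necessarily of finite type. A \emph{division map} is a morphism $\delta:Z\times Z\to E$ such that $\delta(z,z\gamma)=\gamma$.
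\end{definition}

The basic example is $Z=\Gamma=\GL_r$ with $\delta(z,z')=z^{-1}z'$. The reason for the extra generality is that the class of such pairs $(Z,\Gamma)$ survives the removal of one variable.

\subsection{One variable}

For $m\geq1$, define the normal subgroup $U_m\subseteq J\Gamma$ by
\[
U_m(R):=1+t^m(E\otimes R)[[t]].
\]
The quotient $J\Gamma/U_m$ is the unit group of $E[t]/(t^m)$. The following is an argument of Newton--Hensel type.

\begin{proposition}\label{prop:onevar}
Suppose $Z$ has a division map. Let $C$ be a $k$-algebra and $z_0\in LZ(C)$. Then there are a $J\Gamma$-stable subfunctor $Z^\flat\subseteq LZ$ and an integer $m\geq1$ such that:
\begin{enumerate}
\item $Z^\flat$ is an affine scheme, and $z_0\in Z^\flat(C)$;
\item $U_m$ has a slice $Z'$ in $Z^\flat$;
\item the action of $\Gamma':=J\Gamma/U_m$ on $Z'\cong Z^\flat/U_m$ has a division map.
\end{enumerate}
\end{proposition}

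\begin{proof}
(1) The ring $k[Z]$ is the union of its finite-dimensional $\Gamma$-stable subspaces $F$. For each $F$, choose $\nu_F\geq0$ with $f(z_0)\in t^{-\nu_F}C[[t]]$ for all $f\in F$. Let $Z^\flat(R)$ be the set of $z\in Z(R((t)))$ such that $f(z)\in t^{-\nu_F}R[[t]]$ for all $F$ and all $f\in F$. This is an affine scheme: its coordinates are the coefficients of the series $f(z)$, and its equations say that $f\mapsto f(z)$ is a $k$-algebra homomorphism obeying these bounds.

For $f\in F$ we can write $f(z\gamma)=\sum_jf^{(j)}(z)\chi_j(\gamma)$, a finite sum with $f^{(j)}\in F$ and $\chi_j\in k[\Gamma]$. So $Z^\flat$ is stable under $J\Gamma$. Moreover, for $z\in Z^\flat(R)$ and $\gamma,\gamma'\in J\Gamma(R)$,
\begin{equation}\label{eq:lip}
\gamma\equiv\gamma'\bmod t^\ell\quad\Longrightarrow\quad f(z\gamma)-f(z\gamma')\in t^{\ell-\nu_F}R[[t]].
\end{equation}

(2) Write $\delta(z,z')=\sum_if_i(z)g_i(z')e_i$, a finite sum with $f_i,g_i\in k[Z]$ and $e_i\in E$. Choose $F$ containing all $f_i$ and $g_i$, and put $\nu:=\nu_F$ and $m:=2\nu+1$. Let $\bar f_i(z)$ be the part of $f_i(z)$ in degrees $\leq\nu$. By \eqref{eq:lip}, $\bar f_i(z\gamma)=\bar f_i(z)$ for $\gamma\in U_m(R)$. Define
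\[
\Phi(z):=\sum_i\bar f_i(z)g_i(z)e_i\ \in\ (E\otimes R)((t)).
\]
Let $Z'\subseteq Z^\flat$ be the closed subscheme on which $[\Phi(z)]_{\geq m}$, the part of $\Phi(z)$ in degrees $\geq m$, vanishes.

Fix $z\in Z^\flat(R)$. For $\gamma\in U_m(R)$, the identity $\delta(z,z\gamma)=\gamma$ gives
\[
\Phi(z\gamma)=\gamma-\eta(\gamma),\qquad\text{where}\qquad\eta(\gamma):=\sum_i\big(f_i(z)-\bar f_i(z)\big)g_i(z\gamma)e_i.
\]
Hence $z\gamma\in Z'(R)$ if and only if
\begin{equation}\label{eq:fix}
\gamma=1+[\eta(\gamma)]_{\geq m}.
\end{equation}
Now $f_i(z)-\bar f_i(z)\in t^{\nu+1}R[[t]]$. By \eqref{eq:lip}, $\gamma\equiv\gamma'\bmod t^\ell$ therefore implies that $\eta(\gamma)-\eta(\gamma')$ has order at least $\ell+1$. So the right side of \eqref{eq:fix} is a $t$-adic contraction of the complete space $U_m(R)$, and it has exactly one fixed point. Thus $Z'$ is a slice.

(3) For $z_1,z_2\in Z'(R)$, let $\delta'(z_1,z_2)$ be the part of $\delta(z_1,z_2)$ in degrees $0,\ldots,m-1$. This is a morphism to $E[t]/(t^m)$. If $z_2$ represents the translate of $z_1$ by $\gamma'\in\Gamma'(R)$, then $z_2=z_1\gamma$ for some lift $\gamma\in J\Gamma(R)$ of $\gamma'$. Hence $\delta'(z_1,z_2)=\gamma'$.
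\end{proof}

\subsection{Several variables}

Put $H:=J^n\Gamma$. For an ideal $\fa=(t_1^{m_1},\ldots,t_n^{m_n})$ with all $m_i\geq1$, define the congruence subgroup $H_\fa$ by $H_\fa(R):=1+E\otimes\fa\cO_n(R)$.

\begin{theorem}[Slice Theorem]\label{thm:slice}
Suppose $Z$ has a division map. Let $Y$ be an affine scheme with an $H$-action and an equivariant morphism $Y\to L^nZ$. Then some $H_\fa$ has a slice in $Y$.
\end{theorem}

\begin{proof}
We use induction on $n$. For $n=0$ we have $\fa=0$ and $H_\fa=1$, so there is nothing to prove. Let $n\geq1$ and $t:=t_n$. The given morphism is a point $z_0\in LZ(C)$, where $C:=\cK_{n-1}(k[Y])$. Proposition \ref{prop:onevar} provides $Z^\flat$, $m$, $Z'$ and $\Gamma'$, and the morphism factors through $L^{n-1}Z^\flat$.

Put $N:=J^{n-1}U_m$ and $H':=J^{n-1}\Gamma'$. Then $H\to H'$ is surjective on $R$-points with kernel $N$. We first find a slice for $N$. The equivariant projection $Z^\flat\to U_m$ gives an $N$-equivariant morphism
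\begin{equation}\label{eq:toU}
Y\longrightarrow L^{n-1}Z^\flat\longrightarrow L^{n-1}U_m.
\end{equation}
Write $\cK_{n-1}(R)=\cK^-\oplus\cO_{n-1}(R)$, where $\cK^-$ consists of the series supported outside $\NN^{n-1}$. Every $u\in L^{n-1}U_m(R)$ factors uniquely as
\[
u=u^-u^+,\qquad u^-\in1+t^m(E\otimes\cK^-)[[t]],\qquad u^+\in N(R).
\]
Indeed, the coefficient of $t^j$ gives $u^-_j+u^+_j=u_j-\sum_{0<i<j}u^-_iu^+_{j-i}$ for $j>0$, and this determines $u^\pm_j$ recursively. By uniqueness, $u\mapsto u^+$ is natural in $R$ and $N$-equivariant. Composing it with \eqref{eq:toU}, we get a slice $Y_1\cong Y/N$ from Lemma \ref{lem:slices}(1).

The morphism $Y\to L^{n-1}Z^\flat\to L^{n-1}Z'$ is $N$-invariant, so it induces an $H'$-equivariant morphism $Y_1\to L^{n-1}Z'$. Since $Z'$ has a division map, the induction hypothesis gives a slice in $Y_1$ for some $H'_{\fa'}$. Put $\fa:=\fa'+(t_n^m)$, and apply Lemma \ref{lem:slices}(2) to $H_\fa\to H'_{\fa'}$.
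\end{proof}

\section{Restriction to a curve}\label{sec:curve}

Fix an admissible set $S$. In this section $Y:=Y_{\GL_r,S}$ and $H:=J^n\GL_r$.

\begin{dangerousbend}
For $n\geq2$ one cannot substitute $t_i=s^{w_i}$ in a general element of $Y$. The pole order in $t_1$ may grow arbitrarily fast with the exponent of $t_2$, so that no choice of positive weights makes the substitution converge. Nor can one just truncate first, because a truncated matrix need not be invertible.
\end{dangerousbend}

The remedy is to choose the truncation and the weights together. This is related to the approximation of a monomial order by a weight vector, familiar from Gr\"obner bases.

\subsection{The choice of weights}

For $w\in\ZZ^n$, write $w(a):=\sum_iw_ia_i$.

\begin{lemma}\label{lem:weights}
Let $M\geq1$ be an integer. There are a finite set $T\subseteq S$ containing $0$ and integers $1\leq w_1,\ldots,w_n\leq Q$ such that $S\setminus T$ is stable under adding $\NN^n$, and
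\begin{enumerate}
\item $w(a)\geq-nQ$ for $a\in T$;
\item $w(a)\geq(M-n+1)Q$ for $a\in(T+\NN^n)\setminus T$;
\item $w(a)\geq(M-2n+1)Q$ for $a\in(T+T)\cap\big((S\setminus T)+S\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $S$ is bounded, we can choose positive integers $N_n,N_{n-1},\ldots,N_1$, in this order, such that
\begin{equation}\label{eq:N}
a\in S\ \text{ and }\ a_j<3MN_j\text{ for all }j>i\qquad\Longrightarrow\qquad a_i\geq-N_i.
\end{equation}
Put
\[
T:=\{a\in S\mid a_i<MN_i\text{ for all }i\},\qquad Q:=N_1\cdots N_n,\qquad w_i:=Q/N_i.
\]
Then $0\in T$, and $S\setminus T$ is stable under adding $\NN^n$. By \eqref{eq:N}, all $a\in T$ satisfy $a_i\geq-N_i$ for all $i$. So $T$ is finite and (1) holds. An element of $(T+\NN^n)\setminus T$ obeys the same lower bounds and has $a_i\geq MN_i$ for some $i$. This gives (2).

For (3), let $a=b+c\in T+T$ with $b\in S\setminus T$ and $c\in S$. Let $i$ be the largest index with $b_i\geq MN_i$. For $j>i$ we have $b_j\geq-N_j$ by \eqref{eq:N}, and hence
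\[
c_j=a_j-b_j<2MN_j+N_j\leq3MN_j.
\]
Applying \eqref{eq:N} to $c$, we get $c_i\geq-N_i$. Thus $a_i\geq(M-1)N_i$. Also $a_j\geq-2N_j$ for all $j$, since $a\in T+T$. Therefore $w(a)\geq(M-1)Q-2(n-1)Q$.
\end{proof}

\subsection{Approximate equivariance}

Fix $\fa=(t_1^{m_1},\ldots,t_n^{m_n})$ with all $m_i\geq1$, and put
\[
B=B(R):=R[\varepsilon_1,\ldots,\varepsilon_n]/(\varepsilon_1^{m_1},\ldots,\varepsilon_n^{m_n}).
\]
The substitution $h\mapsto h(\varepsilon)$ identifies $H(R)/H_\fa(R)$ with $\GL_r(B)$.

\begin{proposition}\label{prop:theta}
There are an integer $c\geq0$ and a map $\theta:Y(R)\to\GL_r(B((s)))$, natural in $R$, such that for all $g\in Y(R)$ and $h\in H(R)$:
\begin{enumerate}
\item $\theta(g)$ and $\theta(g)^{-1}$ have entries in $s^{-c}B[[s]]$;
\item $\theta(g)^{-1}\theta(gh)$ lies in $\GL_r(B[[s]])$ and is congruent to $h(\varepsilon)$ modulo $s$.
\end{enumerate}
\end{proposition}

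\begin{proof}
Put $d:=\sum_i(m_i-1)$, and apply Lemma \ref{lem:weights} with $M:=2n+2d$. There is a continuous homomorphism
\[
\sigma:\cO_n(R)\longrightarrow B[[s]],\qquad t_i\longmapsto s^{w_i}+\varepsilon_i.
\]
The elements $s^{w_i}+\varepsilon_i$ are units in $B((s))$, so $\sigma$ extends to $\cO_n(R)[(t_1\cdots t_n)^{-1}]\to B((s))$. For every $a\in\ZZ^n$,
\begin{equation}\label{eq:sigma}
\sigma(t^a)=s^{w(a)}\prod_i(1+\varepsilon_is^{-w_i})^{a_i}\ \in\ s^{w(a)-dQ}B[[s]],
\end{equation}
because the product is a polynomial of degree at most $d$ in the $\varepsilon_is^{-w_i}$.

Write $g_T$ for the sum of the terms of $g$ with exponents in $T$, and define
\[
\theta(g):=\sigma(g_T),\qquad c:=(n+d)Q.
\]
By Lemma \ref{lem:weights}(1) and \eqref{eq:sigma}, $\theta(g)$ has entries in $s^{-c}B[[s]]$.

(1) Put $g':=g^{-1}\in Y(R)$. Then
\[
1-g_Tg'_T=(g-g_T)g'+g_T(g'-g'_T).
\]
The left side is supported in $T+T$ and the right side in $(S\setminus T)+S$. By Lemma \ref{lem:weights}(3) and \eqref{eq:sigma}, the matrix $1-\theta(g)\theta(g')$ has $s$-order at least $(M-2n+1-d)Q>0$. So $\theta(g)\theta(g')\in\GL_r(B[[s]])$. It follows that $\theta(g)$ is invertible, and that its inverse $\theta(g')\big(\theta(g)\theta(g')\big)^{-1}$ has entries in $s^{-c}B[[s]]$.

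(2) The matrix $(g-g_T)h$ is supported in $S\setminus T$, so $(gh)_T=(g_Th)_T$. Hence $g_Th-(gh)_T$ is supported in $(T+\NN^n)\setminus T$. By Lemma \ref{lem:weights}(2) and \eqref{eq:sigma}, the difference $\theta(g)\sigma(h)-\theta(gh)$ has $s$-order at least $(M-n+1-d)Q$. Multiplying by $\theta(g)^{-1}$, we find that
\[
\sigma(h)-\theta(g)^{-1}\theta(gh)
\]
has $s$-order at least $(M-2n-2d+1)Q=Q>0$. Finally, $\sigma(h)$ lies in $\GL_r(B[[s]])$ and is congruent to $h(\varepsilon)$ modulo $s$.
\end{proof}

\begin{keypoint}
Although $\theta$ is only approximately equivariant, the lattice $\theta(g)B[[s]]^r$ is exactly $H$-invariant. The basis which $\theta(g)$ induces modulo $s$ changes exactly by $h(\varepsilon)$. The nilpotent variables are there so that this basis detects all of $H/H_\fa$.
\end{keypoint}

\section{Structure theorems}\label{sec:structure}

\subsection{Structure of the bounded pieces}

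Let $X_{G,S}$ be the \'etale sheaf quotient $Y_{G,S}/J^nG$. The standard facts which we need are collected in Lemma \ref{lem:facts} of the appendix.

\begin{theorem}[Structure Theorem]\label{thm:structure}
Let $G\subseteq\GL_r$ be a smooth closed subgroup and $S$ an admissible set.
\begin{enumerate}
\item $X_{G,S}$ is a scheme, affine over a quasi-projective $k$-scheme. In particular it is quasi-compact and separated, and has an ample line bundle.
\item If $G^\circ$ is reductive, $X_{G,S}$ is affine over a projective $k$-scheme.
\item For $S\subseteq S'$, the map $X_{G,S}\to X_{G,S'}$ is a closed immersion, and $\Gr^n_G=\bigcup_SX_{G,S}$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:structure}}

Put $Y:=Y_{\GL_r,S}$ and $H:=J^n\GL_r$. Theorem \ref{thm:slice}, applied to $Z=\Gamma=\GL_r$, gives an ideal $\fa$ and an $H_\fa$-equivariant morphism $\rho:Y\to H_\fa$. For this $\fa$, take $\theta$ and $c$ as in Proposition \ref{prop:theta}.

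\subsubsection{Step 1: A morphism to the classical Grassmannian}

Let $\Lat_c$ be the projective scheme of lattices from Lemma \ref{lem:facts}(1). For $g\in Y(R)$ put
\[
\Lambda(g):=\theta(g)B[[s]]^r\ \in\ \Lat_c(B),
\]
and let $q(g)\in\Lat_c(R)$ be its reduction modulo $\varepsilon$. Both are $H$-invariant by Proposition \ref{prop:theta}(2). In particular, we have an invariant morphism $q:Y\to\Lat_c$.

Let $\cF\to\Lat_c$ be the $\GL_r$-torsor of bases of $\Lambda/s\Lambda$, where $\Lambda$ is the universal lattice. The columns of $\theta(g)$, taken modulo $\varepsilon$, give a basis of $q(g)/sq(g)$. So $q$ lifts to a morphism $\tilde q:Y\to\cF$. It is $H$-equivariant, where $h$ acts on $\cF$ through $h(0)\in\GL_r$.

\subsubsection{Step 2: Local slices for $H$}

Let $V\subseteq\Lat_c$ be an affine open with a morphism $\tau:V\to L\GL_r$ as in Lemma \ref{lem:facts}(1). The open subscheme $Y_V:=q^{-1}(V)$ is $H$-stable. It is affine, because $Y$ and $V$ are affine and $\Lat_c$ is separated.

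Let $g\in Y_V(R)$. The kernel of $B\to R$ is nilpotent, so $\Lambda(g)\in V(B)$. The matrices $\tau(\Lambda(g))$ and $\theta(g)$ define the same lattice, and we may put
\[
\psi(g):=\tau(\Lambda(g))^{-1}\theta(g)\bmod s\ \in\ \GL_r(B).
\]
By Proposition \ref{prop:theta}(2), $\psi(gh)=\psi(g)h(\varepsilon)$. Thus $\rho$ gives a slice for $H_\fa$ in $Y_V$, and $\psi$ gives a slice for $H/H_\fa$ in $Y_V/H_\fa$. By Lemma \ref{lem:slices}(2), the affine scheme
\[
Y_0:=\{g\in Y_V\mid\rho(g)=1,\ \psi(g)=1\}
\]
is a slice for $H$. Trivialize $\cF$ over $V$ by $\tau$. Since $\psi=1$ on $Y_0$, the morphism $\tilde q$ becomes
\begin{equation}\label{eq:local}
Y_V\cong Y_0\times H\longrightarrow V\times\GL_r,\qquad(g_0,h)\longmapsto(q(g_0),h(0)).
\end{equation}
This already shows that $X_{\GL_r,S}$ is a scheme, affine over $\Lat_c$.

\subsubsection{Step 3: General groups}

As in the one-variable theory \cite[\S1.2]{Zhu}, we pass through $W:=\GL_r/G$. Put $P:=\cF/G$. This is a Zariski locally trivial $W$-bundle over $\Lat_c$. By Lemma \ref{lem:facts}(2) it is locally closed in a projective bundle over $\Lat_c$, so it is quasi-projective. If $G^\circ$ is reductive, it is affine over $\Lat_c$.

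The morphism $\tilde q$ induces a morphism of sheaves $X_{G,S}\to P$. For (1) and (2), it suffices to show that the preimage $X_V$ of each $P|_V=V\times W$ is a scheme, affine over $V\times W$.

By Lemma \ref{lem:facts}(3), $H/J^nG$ is a scheme $W_\infty$, affine over $W$. So
\[
Y_V\cong Y_0\times H\longrightarrow Y_0\times W_\infty
\]
is an \'etale locally trivial $J^nG$-torsor. The closed subscheme $Y_V\cap Y_{G,S}$ is $J^nG$-stable. It therefore descends to a closed subscheme of $Y_0\times W_\infty$, and this subscheme represents $X_V$. By \eqref{eq:local}, its map to $V\times W$ is the composite
\[
X_V\hookrightarrow Y_0\times W_\infty\longrightarrow V\times W
\]
of two affine morphisms. This proves (1) and (2).

\subsubsection{Step 4: The union}

For $S\subseteq S'$, the subscheme $Y_{G,S}\subseteq Y_{G,S'}$ is closed and $J^nG$-stable. By descent, $X_{G,S}\to X_{G,S'}$ is a closed immersion. Finally, $L^nG$ is the filtered union of the $Y_{G,S}$, and \'etale sheafification on affine schemes commutes with filtered unions. This proves (3).\qed

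\begin{remark}
If $G$ is connected reductive and not a torus, the pieces cannot all be affine. Indeed, $\Gr^n_G$ contains $\Gr^1_G$, which contains projective curves. So a global normal form as in the solvable case \cite{MMV} does not exist.
\end{remark}

\subsection{Consequences}

\begin{corollary}\label{cor:presheaf}
Let $G$ be smooth and affine, and $I\subseteq\{1,\ldots,n\}$. The \'etale sheaf quotient $L_IG/J^nG$ is a closed sub-ind-scheme of $\Gr^n_G$. If $k$ is algebraically closed, it coincides with the presheaf quotient.
\end{corollary}

\begin{proof}
The subfunctor $L_IG\subseteq L^nG$ is closed and $J^nG$-stable, so the first claim follows by descent. The presheaf quotient injects into the sheaf quotient, since membership in $J^nG$ is a closed condition. It remains to lift each $\xi\in\Gr^n_G(R)$ to $L^nG(R)$. If $\xi$ lies in $L_IG/J^nG$, then any lift lies in $L_IG(R)$.

Choose a faithfully flat \'etale map $R\to R'$ and a lift $g\in L^nG(R')$ of $\xi$. Put $R'':=R'\otimes_RR'$. Then $h:=(p_1^*g)^{-1}p_2^*g\in J^nG(R'')$ is a $1$-cocycle. We claim that it is cohomologous to the constant cocycle $h(0)\in G(R'')$. Write $\fm=(t_1,\ldots,t_n)$, and suppose that $h\equiv h(0)\bmod\fm^j$. The discrepancy modulo $\fm^{j+1}$ is a cocycle with values in a vector bundle on $\Spec R$, namely $\operatorname{Lie}(G)\otimes\fm^j/\fm^{j+1}$ twisted by $h(0)$. It is therefore a coboundary. As $G$ is smooth, we can remove it by multiplying $g$ by an element of $J^nG(R')$ congruent to $1$ modulo $\fm^j$. These corrections converge, so we may assume $h=h(0)$.

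Now $h$ defines a $G$-torsor $\mathcal P$ over $R$, with a point $e\in\mathcal P(R')$ such that $p_2^*e=(p_1^*e)h$. The point $eg^{-1}\in\mathcal P(\cK_n(R'))$ has equal pullbacks to $\cK_n(R'')$. Coefficientwise descent shows that $\cK_n(R)$ is the equalizer of $\cK_n(R')\rightrightarrows\cK_n(R'')$. Since $\mathcal P$ is affine, it thus has a point over $\cK_n(R)$. Applying Lemma \ref{lem:facts}(4) $n$ times, we see that $\mathcal P$ is trivial. So $h=(p_1^*\gamma)^{-1}p_2^*\gamma$ with $\gamma\in G(R')$, and $g\gamma^{-1}$ descends to the desired lift.
\end{proof}

This proves Theorem \ref{intro2}. For $n=2$, the cases $I=\{1,2\}$ and $I=\{1\}$ are the big and the jet Grassmannian, so it also proves the first half of Theorem \ref{intro1}.

\begin{remark}
Let $k$ be algebraically closed. To a smooth quasi-projective surface, a smooth divisor on it and a point of the divisor, \cite{MMV} attaches a geometric big Grassmannian and a geometric jet Grassmannian. They are isomorphic to the quotients (1) and (2) by \cite[Theorem C]{MMV}. Hence they too are ind-schemes for every smooth affine $G$.
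\end{remark}

\section{Larger denominators}\label{sec:negative}

One may ask whether $J^nG$ can be replaced by one of the larger groups in the introduction. It cannot. In this section $k$ is algebraically closed.

\begin{theorem}\label{thm:negative}
Let $G$ be a smooth affine group which receives a non-trivial homomorphism $\iota:\SL_2\to G$, for example a connected reductive group other than a torus. Let $F$ be one of the presheaf quotients
\begin{enumerate}
\item[(a)] $L_IG/L_{I'}G$, where $\varnothing\neq I'\subsetneq I\subseteq\{1,\ldots,n\}$;
\item[(b)] $L^nG/G(\cV_n)$, where $n\geq2$.
\end{enumerate}
Then neither $F$ nor its Zariski, \'etale or fppf sheafification is an ind-scheme.
\end{theorem}

For $n=2$ this is the second half of Theorem \ref{intro1}. Together with Corollary \ref{cor:presheaf}, it shows for such $G$ and any $I'\subsetneq I$ that $L_IG/L_{I'}G$ is an ind-scheme exactly when $I'$ is empty.

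\subsection{Points attached to unimodular vectors}

Write $F(R)=G(\cB(R))/G(\cA(R))$ with rings $\cA(R)\subseteq\cB(R)$. The subring is defined by the vanishing of coefficients. So $F$ has closed diagonal and injects into its sheafifications, which have closed diagonal by descent. Suppose that one of these functors is an ind-scheme. It is then a filtered union of closed \emph{separated} subschemes $Z$, and every morphism from an affine scheme to $F$ lands in one of them.

In case (a), choose $i\in I'$ and $j\in I\setminus I'$, and put $z:=t_i$, $y:=t_j$. In case (b), put $z:=t_1$, $y:=t_2$. In both cases $\cA(R)$ contains $R[[z]]$ and $yR((z))$, and $\cB(R)$ contains $R((z))$ and $y^{-1}$. In case (a), $\cA(R)$ contains all of $R((z))$.

Put $\lambda:=\operatorname{diag}(y^{-1},y)$, so that
\begin{equation}\label{eq:conj}
\lambda^{-1}\begin{pmatrix}\alpha&\beta\\\gamma&\delta\end{pmatrix}\lambda=\begin{pmatrix}\alpha&y^2\beta\\y^{-2}\gamma&\delta\end{pmatrix}.
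\end{equation}
Let $v\in R((z))^2$ be unimodular. Choose $g\in\SL_2(R((z)))$ with first column $v$, and let $\mu(v)\in F(R)$ be the class of $\iota(g\lambda)$.

\begin{lemma}\label{lem:mu}
\begin{enumerate}
\item $\mu(v)$ does not depend on $g$. If $c\in R((z))^\times$ and $c,c^{-1}\in\cA(R)$, then $\mu(cv)=\mu(v)$.
\item In case \textup{(a)}, if $K$ is a field and $f\neq f'$ in $K((z))$, then $\mu(1,f)\neq\mu(1,f')$.
\item In case \textup{(b)}, $\mu(z,0)\neq\mu(1,0)$ in $F(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{eq:conj} with $\gamma=0$. The kernel of $\iota$ is finite, so $\iota$ is a finite morphism. Hence, if $\iota(g\lambda)$ and $\iota(g'\lambda)$ have the same class in $F(K)$, then the entries of $\lambda^{-1}g^{-1}g'\lambda$ are integral over $\cA(K)$. An equality in (2) would make $y^{-2}(f'-f)$ integral, and hence $y^{-1}$. An equality in (3) would make $z^{-1}$ integral. But an element of $\cA(K)$ whose inverse is integral over $\cA(K)$ is a unit, and $y$, respectively $z$, is not a unit.
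\end{proof}

\subsection{Case (a): A cycle of specializations}

We follow Ivanov's argument for $L\mathbf{P}^1$ \cite[\S4]{Iva}, which produces two distinct points specializing to each other.

Put $K_0:=k(a_0,a_1,\ldots)$ and $f:=\sum_ia_iz^i\in K_0[[z]]^\times$. Consider
\[
\xi_0:=\mu(1,f),\quad\xi_1:=\mu(1,zf)\ \in F(K_0),\qquad\alpha:=\mu(1,u+zf),\quad\beta:=\mu(u+z,zf)\ \in F(K_0[u]).
\]
All four land in some $Z$. Let $x_0,x_1\in Z$ be the points underlying $\xi_0,\xi_1$.

At $u=0$, the family $\alpha$ is $\xi_1$. The coefficients of $u+zf$ are algebraically independent over $k$. So the generic member of $\alpha$ is the image of $\xi_0$ under an embedding $K_0\to K_0(u)$. Hence $x_0$ specializes to $x_1$.

At $u=0$, the family $\beta$ is $\mu(z,zf)=\xi_0$. Its generic member is $\mu(1,zf/(u+z))$. The coefficients of $f/(u+z)$ arise from the $a_i$ by an invertible triangular $k(u)$-linear change, so they are algebraically independent. The generic member of $\beta$ is thus the image of $\xi_1$ under an embedding $K_0\to K_0(u)$. Hence $x_1$ specializes to $x_0$.

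As $Z$ is a scheme, $x_0=x_1$. So there are two embeddings of $K_0$ into a field $K$ under which $\xi_0$ and $\xi_1$ have the same image. By Lemma \ref{lem:mu}(2), a series of order $0$ in $K((z))$ then equals a series of order $1$. This is a contradiction.

\subsection{Case (b): Curves of growing tangency}

Here $z$ is not a unit of $\cA$, and the family $\beta$ no longer returns to $\xi_0$. We use a different obstruction. Let $D:=\Spec k[a^{\pm1},u]$, and put
\[
\varphi:=\mu(z+a,u):D\to F,\qquad\varphi_N:=\mu(z+a,a^N):\Spec k[a]\to F\quad(N\geq1).
\]
The first vector is unimodular since $z+a$ is a unit in $k[a^{\pm1},u][[z]]$. The second is unimodular since $z^N\in(z+a,a^N)$. By Lemma \ref{lem:mu}:
\begin{itemize}
\item on the line $u=0$, the morphism $\varphi$ is constant with value $p_0:=\mu(1,0)$;
\item for $a\neq0$, the morphism $\varphi_N$ is the restriction of $\varphi$ to the curve $u=a^N$;
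\item for all $N$, we have $\varphi_N(0)=p_1:=\mu(z,0)$, and $p_1\neq p_0$.
\end{itemize}
Choose $Z$ through which $\varphi$ factors. Every $\varphi_N$ factors through the same $Z$, because $\varphi_N^{-1}(Z)$ is a closed subscheme of $\Spec k[a]$ containing the locus $a\neq0$. The points $p_0$ and $p_1$ are rational, hence closed in $Z$. So there is an affine open $\Spec C\subseteq Z$ which contains $p_1$ but not $p_0$.

The open set $\varphi^{-1}(\Spec C)$ contains the generic point of each curve $u=a^N$. In particular, $\varphi$ induces a homomorphism $C\to k(a,u)$. Write a non-zero element of its image as
\[
u^e\,\frac{P_1(a,u)}{P_2(a,u)},\qquad P_1,P_2\in k[a,u],\qquad P_1(a,0)P_2(a,0)\neq0.
\]
Its restriction to $u=a^N$ is regular at $a=0$, since $\varphi_N(0)\in\Spec C$. For large $N$, the order of this restriction is
\[
eN+\ord_aP_1(a,0)-\ord_aP_2(a,0).
\]
Therefore $e\geq0$. So $C$ maps into the discrete valuation ring $k[a,u]_{(u)}$. The resulting morphism $\Spec k[a,u]_{(u)}\to\Spec C$ agrees with $\varphi$ at the generic point, and hence everywhere, as $Z$ is separated. But $\varphi$ sends the closed point to $p_0\notin\Spec C$. This contradiction finishes the proof of Theorem \ref{thm:negative}.\qed

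\appendix

\section{Results on groups and torsors}

\begin{lemma}\label{lem:facts}
Let $G\subseteq\GL_r$ be a smooth closed subgroup, and $W:=\GL_r/G$.
\begin{enumerate}
\item \textup{(\cite[\S1.1]{Zhu})} Let $\Lat_c(R)$ be the set of finite projective $R[[s]]$-modules $\Lambda$ with $s^cR[[s]]^r\subseteq\Lambda\subseteq s^{-c}R[[s]]^r$. Then $\Lat_c$ is a projective scheme. It is covered by affine opens $V$ which admit a morphism $\tau:V\to L\GL_r$ with $\tau(\Lambda)R[[s]]^r=\Lambda$.
\item \textup{(Chevalley, see \cite{Mil}; Richardson \cite{Ric})} The map $\GL_r\to W$ is a smooth $G$-torsor, and $W$ has an equivariant immersion into the projective space of a representation of $\GL_r$. If $G^\circ$ is reductive, $W$ is affine.
\item The \'etale sheaf $J^n\GL_r/J^nG$ is a scheme $W_\infty$, affine over $W$.
\item \textup{(\v{C}esnavi\v{c}ius \cite[Theorem 3.4]{Ces} for connected reductive $G$)} Suppose $k$ is algebraically closed. A $G$-torsor over a $k$-algebra $A$ which has an $A((t))$-point is trivial.
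\end{enumerate}
\end{lemma}

\begin{proof}
Only (3) and the general case of (4) need an argument.

(3) Let $\fm=(t_1,\ldots,t_n)$. The functor $W_j(R):=W(\cO_n(R)/\fm^j)$ is a scheme affine over $W$, since over an affine open of $W$ it is the Weil restriction of that open. So $W_\infty:=\varprojlim W_j$ is a scheme affine over $W$. Given a point of $W_\infty(R)$, its image in $W(R)$ lifts to $\GL_r$ after an \'etale cover. By smoothness of $\GL_r\to W$, we can then lift successively modulo all $\fm^j$ and obtain a point of $J^n\GL_r$. Two lifts differ by a unique point of $J^nG$.

(4) Let $\mathcal P$ be the torsor. The quotient $\mathcal P/G^\circ=\Spec A'$ is finite \'etale over $A$. An $A((t))$-point of it is cut out by an idempotent of $A'((t))$, and every such idempotent lies in $A'$ \cite[Corollary 2.1.19]{BC}. So this point comes from an $A$-point. Passing to the fibre over it, we may assume that $G$ is connected. Let $U$ be the unipotent radical. By the reductive case, $\mathcal P/U$ has a section. The fibre over this section is a torsor under the split unipotent group $U$ over an affine scheme, and so it is trivial.
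\end{proof}

\end{document}
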